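\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\ab}{{\mathbf{a}}}
\newcommand{\bI}{{\mathbf{I}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\cH}{{\mathbf{H}}}
\newcommand{\oM}{{\overline{M}}}
\newcommand{\tW}{{\tilde{W}}}
\newcommand{\Ind}{{\operatorname{Ind}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{abschnitt}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Kottwitz' conjecture beyond finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

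\begin{abstract}
Kottwitz' conjecture expresses the number of elements that a
Kazhdan--Lusztig left cell shares with a class of twisted involutions as a
multiplicity. For finite Coxeter groups it has been verified case by case.
We prove it for all affine Weyl groups, all right-angled Coxeter groups,
and all Coxeter groups of rank~$3$ or with complete graph. The argument is
uniform and includes the finite groups. It gives a statement which is stronger
even for these: Kottwitz' module has a triangular basis adapted to all left
cells at once. The only hypothesis needed on the Coxeter group is that the
ideals of the group algebra defined by the $\ab$-function are idempotent.
Conversely, the stronger statement for $W\times W$ implies this hypothesis
for~$W$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $(W,S)$ be a Coxeter system, where $S$ is finite but $W$ need not be,
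and let $\diamond$ be an automorphism of $W$ of order at most $2$ which
preserves $S$. The group $W$ acts by twisted conjugation on the set
$\bI=\{w\in W\mid w^\diamond=w^{-1}\}$ of twisted involutions. To each orbit
$C$ belongs a monomial representation $V_C$ with a basis indexed by $C$,
which goes back to Kottwitz \cite{Ko}. For finite $W$ and a left cell
$\Gamma$, he conjectured that $|C\cap\Gamma|$ is the scalar product of the
characters of $V_C$ and of the cell module $[\Gamma]$. If $V_C$ is regarded
as a right module, this reads
\begin{equation*}
\boxed{\;\dim\bigl(V_C\otimes_{\C[W]}[\Gamma]\bigr)=|C\cap\Gamma|.\;}\tag{K}
\end{equation*}
In this form the assertion makes sense for every Coxeter group.

For finite $W$, the identity (K) is a theorem, obtained one type at a time:
\begin{itemize}
\item type $A_n$ by Kottwitz \cite{Ko}, types $F_4$ and $E_6$ by Casselman
\cite{Ca}, and the non-crystallographic types by Marberg \cite{Ma};
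\item types $B_n$ and $D_n$ and the cases with $\diamond\neq 1$ by Bonnaf\'e
and Geck \cite{BG} and Geck \cite{Ge};
\item types $E_7$ and $E_8$ by machine computations of Geck \cite{Py} and of
Geck and Halls \cite{GH}.
\end{itemize}
We know of no earlier uniform proof. For infinite groups, the closest result
known to us is Lusztig's construction \cite{Luas} of a module with basis
$\bI$ for the asymptotic algebra of an affine Weyl group. It relates left
cells to the whole of $\bI$, but does not separate the classes~$C$.

Say that $W$ has property (Id) if, for each $n$, the ideal of $\C[W]$ spanned
by the Kazhdan--Lusztig basis elements of $\ab$-value at least $n$ is
equal to its square. For finite $W$ this follows from Maschke's theorem.
We shall prove the following.
\begin{itemize}
\item[(1)] The identity (K) holds for all $\diamond$, $C$ and $\Gamma$
whenever $W$ has property (Id). In particular, it holds if every irreducible
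component of $W$ is finite, affine, right-angled, of rank~$3$, or has a
complete Coxeter graph (Corollary~\ref{mainc}).
\item[(2)] Under the same hypothesis, $V_C$ has a basis which is unitriangular
for the Bruhat order and which induces, for every $\Gamma$, a basis of
$V_C\otimes_{\C[W]}[\Gamma]$ indexed by $C\cap\Gamma$ (Theorem~\ref{maint}).
Thus $V_C$, with its standard basis, determines the set $C\cap\Gamma$ and
not only its cardinality. This is new for finite groups as well.
\item[(3)] The conclusion of Theorem~\ref{maint} holds for $W\times W$, with
$\diamond$ exchanging the factors, if and only if $W$ has property (Id)
(Proposition~\ref{converse}).
\end{itemize}
We have not been able to decide whether every Coxeter group has property
(Id). By (2) and (3), this question is equivalent to the validity of
Theorem~\ref{maint} without any hypothesis.

The main new idea is in Section~\ref{sec:split}. Lusztig and Vogan \cite{LV1}
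defined a Hecke algebra module with basis $\bI$, depending on a parameter $u$.
At $u=1$ it has a filtration whose associated graded module is
$\bigoplus_C V_C$; see \cite{LV1}, \cite{GM}, \cite[(2.6)]{Ge}. We specialise at
$u=-1$ instead. There the module splits as $\bigoplus_C V_C$ for every Coxeter
group, by an explicit change of basis which is triangular \emph{in the same
direction} as the canonical basis.

In Section~\ref{sec:ideals} we recall the $\ab$-function and verify (Id) for
the groups listed in (1). In Section~\ref{sec:lead} we use leading
coefficients to show that, under (Id), the left cell filtration of the
Lusztig--Vogan module can be described by the action of $W$ alone, so that
it respects any direct sum decomposition. The two triangular bases are
compared in Section~\ref{sec:main}, and this yields the results above.

\section{Splitting the involution module} \label{sec:split}

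We write $\ell$ for the length function and $\leq$ for the Bruhat order.
Let $U$ be the geometric representation of $W$, with root system
$\Phi=\Phi^+\amalg\Phi^-$ and simple roots $\alpha_s$ ($s\in S$). Define
$\gamma\in\operatorname{GL}(U)$ by $\gamma(\alpha_s)=\alpha_{s^\diamond}$, so
that $\gamma x\gamma=x^\diamond$ for $x\in W$. Then $w\in\bI$ if and only if
$\sigma_w:=\gamma w$ has square~$1$. For $w\in\bI$ and $x\in W$ we put
\[ w\bullet x:=(x^\diamond)^{-1}wx,\qquad
\Phi_w:=\{\alpha\in\Phi\mid\sigma_w(\alpha)=-\alpha\},\qquad
\Phi_w^+:=\Phi_w\cap\Phi^+.\]
The orbits of this right action on $\bI$ will be called \emph{classes}. We
have $\sigma_{w\bullet x}=x^{-1}\sigma_wx$ and
$\Phi_{w\bullet x}=x^{-1}(\Phi_w)$. The set $\Phi_w$ is finite, because
$w(\Phi_w^+)\subseteq\Phi^-$. Note that $\alpha_s\in\Phi_w$ if and only if
$s^\diamond w=ws<w$.

\begin{defn}[Kottwitz \cite{Ko}] \label{kodef}
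Let $V$ be the complex vector space with basis $\{a_w\mid w\in\bI\}$, and
let $W$ act on the right by
\[ a_wx=(-1)^k\,a_{w\bullet x},\qquad
k=|\{\alpha\in\Phi_w^+\mid x^{-1}(\alpha)\in\Phi^-\}|.\]
For a class $C$, let $V_C$ be the submodule spanned by $\{a_w\mid w\in C\}$.
\end{defn}

This is indeed an action: if $\pi_w$ is the product of the roots in $\Phi_w^+$
in the symmetric algebra of $U$, then $x^{-1}(\pi_w)=(-1)^k\pi_{w\bullet x}$.
On the stabiliser of $w\in C$, the sign $(-1)^k$ is Kottwitz' linear character
$\varepsilon_w$, and $V_C$ is induced from $\varepsilon_w$. For $s\in S$ we
have $a_ws=-a_w$ if $\alpha_s\in\Phi_w$, and $a_ws=a_{w\bullet s}$ otherwise.

\begin{abschnitt} \label{hecke}
Let $\cA=\Z[v,v^{-1}]$ and $u=v^2$. Let $\cH$ be the Hecke algebra of $W$ over
$\cA$, with standard basis $\{T_w\}$ and quadratic relations
$(T_s-u)(T_s+u^{-1})=0$. We use the Kazhdan--Lusztig basis \cite{KL}
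\[ c_w=\sum_{y\leq w}u^{\ell(y)-\ell(w)}P_{y,w}(u^2)\,T_y,\qquad
c_xc_y=\sum_{z}h_{x,y,z}(u)\,c_z,\]
and the associated preorders $\leq_L$, $\leq_R$, $\leq_{LR}$. Thus
$h_{x,y,z}\neq0$ implies $z\leq_Rx$ and $z\leq_Ly$. By Elias and Williamson
\cite{EW}, we have $h_{x,y,z}\in\N[u,u^{-1}]$.

Throughout, \emph{specialisation} means extension of scalars along
\[ \cA\rightarrow\C,\qquad v\mapsto i=\sqrt{-1},\qquad u\mapsto-1.\]
We keep the same symbols for specialised elements. Via $T_w\mapsto w$, the
algebra $\cH$ specialises to $R:=\C[W]$, and $c_w$ becomes
$\sum_y(-1)^{\ell(w)-\ell(y)}P_{y,w}(1)\,y$. This is the value at $q=1$ of the
element $C_w$ of \cite{KL}.

Call $X\subseteq W$ \emph{left closed} if $y\leq_Lx$ and $x\in X$ imply
$y\in X$. Then the span $R(X)$ of $\{c_x\mid x\in X\}$ is a left ideal of $R$.
For a left cell $\Gamma$, let $\Gamma^{\leq}$ be the smallest left closed set
containing $\Gamma$, and let $\Gamma^<=\Gamma^{\leq}\setminus\Gamma$. The cell
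module is
\[ [\Gamma]:=R(\Gamma^{\leq})/R(\Gamma^<).\]
This agrees with the convention in \cite{Ge}; the cell $\{1\}$ affords the
trivial representation.
\end{abschnitt}

\begin{abschnitt} \label{lv}
Let $M$ be the free $\cA$-module with basis $\{m_w\mid w\in\bI\}$. By
\cite{LV1} and \cite[Theorem~0.1 and 4.1]{Lubar}, it is a right $\cH$-module
with
\[ m_wT_s=\begin{cases}
m_w+(v+v^{-1})m_{ws}&\text{if $s^\diamond w=ws>w$},\\
(u-1-u^{-1})m_w+(v-v^{-1})m_{ws}&\text{if $s^\diamond w=ws<w$},\\
m_{w\bullet s}&\text{if $s^\diamond w\neq ws>w$},\\
(u-u^{-1})m_w+m_{w\bullet s}&\text{if $s^\diamond w\neq ws<w$}.
\end{cases}\]
(The sources use left modules. We change sides by inverting all group
elements, and our $T_w$, $m_w$ are their standard basis elements multiplied
by $u^{-\ell(w)}$, $v^{-\ell(w)}$, respectively.) The specialisation $\oM$ of
$M$ is therefore the right $R$-module given by
\begin{equation*}
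m_ws=\begin{cases}-m_w+2i\,m_{ws}&\text{if $\alpha_s\in\Phi_w$},\\
m_{w\bullet s}&\text{otherwise}.\end{cases}\tag{a}
\end{equation*}
\end{abschnitt}

\begin{lem} \label{roots}
Let $w\in\bI$, and let $W_w$ be the subgroup generated by the reflections
$s_\alpha$ with $\alpha\in\Phi_w$.
\begin{itemize}
\item[(a)] $W_w$ is a finite Coxeter group with length function
\[ \ell_w(z)=|\{\alpha\in\Phi_w^+\mid z(\alpha)\in\Phi^-\}|.\]
\item[(b)] If $z\in W_w$ and $z^2=1$, then $wz\in\bI$ and
$\Phi_{wz}=\{\alpha\in\Phi_w\mid z(\alpha)=\alpha\}$.
\item[(c)] If $1\neq z\in W_w$, then $wz<w$.
\end{itemize}
\end{lem}

\begin{proof}
Let $U_w$ be the span of $\Phi_w$. The map $\sigma_w$ acts as $-1$ on $U_w$
and commutes with $W_w$. Hence $\Phi_w=\Phi\cap U_w$, and this set is stable
under $W_w$. Moreover, $(z-1)U\subseteq U_w$ for all $z\in W_w$.

(a) By the last remark, the reflections of $W$ lying in $W_w$ are exactly the
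$s_\alpha$ with $\alpha\in\Phi_w^+$. So the assertion follows from the
finiteness of $\Phi_w$ and the description of reflection subgroups in
\cite[\S 3]{Dy}.

(b) Clearly $(\sigma_wz)^2=1$, and a root in $\Phi_w$ fixed by $z$ lies in
$\Phi_{wz}$. Conversely, let $\sigma_wz(\alpha)=-\alpha$. Then
$\sigma_w(\alpha)=-z(\alpha)$, so $\sigma_w$ fixes $z(\alpha)-\alpha$. This
vector lies in $U_w$ and is therefore zero. Thus $z(\alpha)=\alpha$ and
$\alpha\in\Phi_w$.

(c) Choose a Coxeter generator $s_\alpha$ of $W_w$, with $\alpha\in\Phi_w^+$,
such that $\ell_w(zs_\alpha)<\ell_w(z)$. Then $z(\alpha)\in-\Phi_w^+$, so
$wz(\alpha)\in\Phi^+$ and $wz<wzs_\alpha$. Now use induction on $\ell_w(z)$.
\end{proof}

\begin{prop} \label{split}
For $w\in\bI$, define
\[ \boxed{\;b_w:=\sum_{z\in W_w,\;z^2=1}(-i)^{\ell_w(z)}\,m_{wz}\in\oM.\;}\]
Then $b_w\in m_w+\sum_{y<w}\C m_y$, and $a_w\mapsto b_w$ is an isomorphism of
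right $R$-modules $V\rightarrow\oM$.
\end{prop}

\begin{proof}
The first assertion is Lemma~\ref{roots}(c). It shows that the $b_w$ form a
basis of $\oM$. It remains to compute $b_ws$ for $s\in S$. Below, $z$ denotes
an element of $W_w$ with $z^2=1$. We have
$(wz)\bullet s=(w\bullet s)\,szs$.

{\em Case 1}. Assume that $\alpha_s\notin\Phi_w$, and put $w'=w\bullet s$.
Then $\Phi_{w'}^+=s(\Phi_w^+)$, so conjugation by $s$ is a length preserving
isomorphism $W_w\rightarrow W_{w'}$. By Lemma~\ref{roots}(b), we have
$\alpha_s\notin\Phi_{wz}$, and so $m_{wz}s=m_{w'szs}$ for all $z$. Hence
$b_ws=b_{w'}$.

{\em Case 2}. Assume that $\alpha_s\in\Phi_w$. Then $w\bullet s=w$, and $s$ is
a Coxeter generator of $W_w$ since $\ell_w(s)=1$. If $sz\neq zs$, then
$\alpha_s\notin\Phi_{wz}$, and $s$ exchanges $m_{wz}$ and $m_{wszs}$. As $z$
is an involution, we have $\ell_w(szs)=\ell_w(z)\pm2$. So these two vectors
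have opposite coefficients in $b_w$.

The elements $z$ commuting with $s$ fall into pairs $\{z,zs\}$ with
$z(\alpha_s)=\alpha_s$, and then $\ell_w(zs)=\ell_w(z)+1$. Put $y=wz$. The
pair contributes a multiple of $m_y-i\,m_{ys}$ to $b_w$. By
Lemma~\ref{roots}(b), we have $\alpha_s\in\Phi_y$ and
$\alpha_s\notin\Phi_{ys}$. So (\ref{lv})(a) gives
\[ (m_y-i\,m_{ys})s=-m_y+2i\,m_{ys}-i\,m_{ys}=-(m_y-i\,m_{ys}).\]
Altogether, $b_ws=-b_w$. In both cases, $s$ acts on $b_w$ as it does on $a_w$.
\end{proof}

\section{On the ideals defined by the $\ab$-function} \label{sec:ideals}

\begin{abschnitt} \label{afun}
For $z\in W$, let $\ab(z)$ be the supremum of the degrees in $u$ of the
$h_{x,y,z}$. Chen and Hu \cite{CH} have shown that $\ab$ is bounded for every
Coxeter group of finite rank. (For the groups in Proposition~\ref{idem} this
was known before.) Consequently, Lusztig's properties P1--P15 hold; see
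\cite[Chap.~14 and 15]{LuH}. We need the following facts from
\cite[Chap.~6, 8, 13, 14]{LuH}.
\begin{itemize}
\item[(a)] We have $\ab(x)=\ab(x^{-1})$. If $y\leq_{LR}x$, then
$\ab(y)\geq\ab(x)$. If $y\leq_Lx$ and $\ab(y)=\ab(x)$, then $y\sim_Lx$;
similarly for $\leq_R$.
\item[(b)] If $y\leq_Lx$ and $xs<x$, then $ys<y$. If $y\leq_Rx$ and $sx<x$,
then $sy<y$.
\item[(c)] If $xs<x$, then $c_xc_s=(u+u^{-1})c_x$. If $xs>x$, then
$h_{x,s,y}\in\Z$ for all $y$. The analogous statements hold for $c_sc_x$.
\end{itemize}
Let $W_{\geq n}=\{x\in W\mid\ab(x)\geq n\}$. The $c_x$ with $x\in W_{\geq n}$
span a two-sided ideal $\cH_{\geq n}$ of $\cH$. Put
$\cH_n=\cH_{\geq n}/\cH_{\geq n+1}$; this is an ideal of
$\cH/\cH_{\geq n+1}$. The specialisations are denoted by $R_{\geq n}$ and $R_n$.
\end{abschnitt}

\begin{abschnitt} \label{jring}
Besides the product inherited from $\cH$, the module $\cH_n$ carries the
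product of Lusztig's asymptotic algebra. This is the $\cA$-bilinear map defined,
for $\ab(x)=\ab(y)=n$, by
\[ c_x*c_y:=\sum_{\ab(z)=n}(\text{coefficient of $u^n$ in $h_{x,y,z}$})\,c_z.\]
Taking leading coefficients in P15, in either of its two variables, gives
\begin{equation*}
h(p*q)=(hp)*q,\qquad(p*q)h=p*(qh)\qquad(h\in\cH,\;p,q\in\cH_n).\tag{a}
\end{equation*}
Every left cell $\Gamma$ contains a unique distinguished involution $d$, and
\begin{equation*}
c_x*c_d=c_x,\qquad c_d*c_{x^{-1}}=c_{x^{-1}}\qquad(x\in\Gamma).\tag{b}
\end{equation*}
See \cite[Chap.~18]{LuH}. These identities specialise to $R_n$. Squares of
ideals will always refer to the ordinary product.
\end{abschnitt}

\begin{defn} \label{defid}
We say that $W$ has \emph{property} (Id) if $R_{\geq n}^2=R_{\geq n}$ for all
$n\geq0$.
\end{defn}

Since $\ab$ is bounded, descending induction shows that it is equivalent to
require $R_n^2=R_n$ for all $n$. Conditions of this kind are familiar from the
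theory of affine cellular algebras of Koenig and Xi \cite{KX}. In the cases
that we need, (Id) follows quickly from known results.

\begin{lem} \label{factor}
Assume that every $w\in W$ can be written as $w=xzy$, where
$\ell(w)=\ell(x)+\ell(z)+\ell(y)$, the element $z$ lies in a finite standard
parabolic subgroup, and $\ab(z)\geq\ab(w)$. Then $W$ has property {\rm (Id)}.
\end{lem}

\begin{proof}
Let $\ab(w)\geq n$. Then $c_xc_zc_y-c_w$ is a combination of elements $c_{w'}$
with $\ab(w')\geq n$ and $\ell(w')<\ell(w)$. By induction on the length, the
ideal $R_{\geq n}$ is generated by its intersections with the group algebras
of the finite standard parabolic subgroups. These algebras are semisimple,
so $R_{\geq n}$ is generated by idempotents.
\end{proof}

\begin{prop} \label{idem}
Assume that each irreducible component of $W$ is finite, affine, right-angled,
of rank $3$, or has a complete Coxeter graph. Then $W$ has property {\rm (Id)}.
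\end{prop}

\begin{proof}
For a direct product $W'\times W''$, the $\ab$-function is additive, and so
$R_{\geq n}=\sum_kR'_{\geq k}\otimes R''_{\geq n-k}$. We may therefore assume
that $W$ is irreducible. If $W$ is finite, then $R$ is semisimple and all its
ideals are idempotent.

Let $W$ be affine. Then there are finitely many left cells, and $(R_n,*)$ has
an identity element $e_n$. Lusztig's homomorphism from $R$ to
$J=\bigoplus_n(R_n,*)$ is given by $\phi(h)=\sum_nhe_n$. We use the following
part of \cite[Theorem~3.4]{Lu3}, for the parameter $q=1$: if $E$ is a simple
$J$-module belonging to the summand $R_n$, then $\phi^*E$ has a composition
factor on which some $c_x$ with $\ab(x)=n$ acts by a non-zero map. By
(\ref{jring})(a), the subspace $R_n^2$ is a two-sided ideal of $(R_n,*)$. If
it were proper, it would annihilate a simple $(R_n,*)$-module $E$. But
$c_xe_n\in R_n^2$ whenever $\ab(x)=n$, so all these $c_x$ would annihilate
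$\phi^*E$, a contradiction. (The theorem may equally be applied to an extended
affine Weyl group $\Omega\ltimes W$, since the ideal $\C[\Omega]R_{\geq n}$ is
idempotent if and only if $R_{\geq n}$ is.)

In the remaining cases it is known that $\ab(w)$ is the largest length of a
factor $z$ in a length-additive product $w=xzy$, where $z$ is the longest
element of a finite standard parabolic subgroup. This is the equality
$W_{\geq N}=\Omega_{\geq N}$ of Xie \cite[\S 1.2 and Appendix~B]{Xie} for
complete graphs and right-angled groups, and of Gao and Xie
\cite[\S 3 and \S 9]{GX} for hyperbolic groups of rank~$3$. Such an element
satisfies $\ab(z)=\ell(z)$, so Lemma~\ref{factor} applies.
\end{proof}

\section{Leading coefficients in the involution module} \label{sec:lead}

In this section, property (Id) is used only in Proposition~\ref{tensor}.

\begin{abschnitt} \label{canon}
Lusztig and Vogan \cite[\S 3 and Theorem~6.2]{LV2} identify $M$, for any
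Coxeter group of finite rank, with a Grothendieck group of Soergel bimodules
equipped with an involution. The indecomposable bimodules give the canonical
basis $\{A_w\mid w\in\bI\}$ of $M$. By \cite[3.5]{LV2}, it satisfies
\begin{equation*}
A_w\in m_w+\sum_{y\in\bI,\;y<w}v^{\ell(y)-\ell(w)}\,\Z[u]\,m_y.\tag{a}
\end{equation*}
For $w,z\in\bI$ and $x\in W$, define $f_{w,x,z}$ and $H_{w,x,z}$ in $\cA$ by
\[ A_wc_x=\sum_{z\in\bI}f_{w,x,z}A_z,\qquad
H_{w,x,z}=\sum_{y\in W}h_{w,x,y}(v)\,h_{(x^\diamond)^{-1},y,z}(v).\]
Note that the structure constants are evaluated at $v$ here. Then
\begin{equation*}
\tfrac12(H_{w,x,z}+f_{w,x,z})\quad\text{and}\quad
\tfrac12(H_{w,x,z}-f_{w,x,z})\quad\text{lie in $\N[v,v^{-1}]$}.\tag{b}
\end{equation*}
Indeed, $c_x$ acts by tensoring with the bimodule of $x$ on one side and with
that of $(x^\diamond)^{-1}$ on the other. The coefficients of $H_{w,x,z}$ are
the dimensions of the multiplicity spaces in this triple product, and those of
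$f_{w,x,z}$ are traces of involutions on the same spaces; see
\cite[3.3 and 3.6]{LV2}. For Weyl groups and affine Weyl groups, (b) is
\cite[1.1(b)]{Luas}. We use no properties of the $A_w$ other than (a) and (b).
\end{abschnitt}

The next lemma is close to \cite[1.1]{Luas} and \cite[\S 7]{LV2}.

\begin{lem} \label{wgraph}
Let $w,z\in\bI$, $x\in W$ and $s\in S$.
\begin{itemize}
\item[(a)] If $f_{w,x,z}\neq0$, then $z\leq_Lx$ and $z\leq_{LR}w$, and the
degree of $f_{w,x,z}$ in $v$ is at most $2\ab(z)$.
\item[(b)] If $ws<w$, then $A_wc_s=(u+u^{-1})A_w$.
\item[(c)] If $ws>w$ and $\ab(z)=\ab(w)$, then $f_{w,s,z}\in\Z$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $y$ contributes to $H_{w,x,z}$, then $z\leq_Ly\leq_Lx$ and $y\leq_Rw$,
and its contribution has degree at most $\ab(y)+\ab(z)\leq2\ab(z)$. Now apply
(\ref{canon})(b).

(b) By (a) and (\ref{afun})(b), the element $m_wc_s$ involves only those $A_z$
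with $zs<z$. Since $c_s=T_s+u^{-1}$, the formulae in (\ref{lv}) show that
$m_wc_s-\kappa A_w$ involves only $A_z$ with $\ell(z)<\ell(w)$, where $\kappa$
is $u-1$ or $u$. As $c_s^2=(u+u^{-1})c_s$ and $M$ is free over $\cA$, the
assertion follows by induction on $\ell(w)$.

(c) Let $y$ contribute to $H_{w,s,z}$. Then $\ab(y)=\ab(w)$ and so
$y\sim_Rw$. From $ws>w$ and $w\in\bI$ we get $s^\diamond w>w$, hence
$s^\diamond y>y$. By (\ref{afun})(c), both $h_{w,s,y}$ and
$h_{s^\diamond,y,z}$ are constants. So $H_{w,s,z}$ is a constant, and therefore
so is $f_{w,s,z}$.
\end{proof}

\begin{abschnitt} \label{asym}
By Lemma~\ref{wgraph}(a), the $A_w$ with $\ab(w)\geq n$ span a submodule
$M_{\geq n}$ which contains $M\cH_{\geq n}$. Hence
$M_n:=M_{\geq n}/M_{\geq n+1}$ is a module for $\cH/\cH_{\geq n+1}$; in
particular, $\cH_n$ acts on it. Following Lusztig \cite{Luas}, we define a
second $\cA$-bilinear map $M_n\times\cH_n\rightarrow M_n$ by
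\[ A_w*c_x:=\sum_{z\in\bI,\;\ab(z)=n}
(\text{coefficient of $v^{2n}$ in $f_{w,x,z}$})\,A_z.\]
For Weyl groups and affine Weyl groups, parts (b) and (c) of the following
lemma are proved in \cite[\S 1]{Luas}.
\end{abschnitt}

\begin{lem} \label{commute}
Let $m\in M_n$, $p,q\in\cH_n$ and $h\in\cH$.
\begin{itemize}
\item[(a)] $(m*p)h=m*(ph)$.
\item[(b)] $(m*p)*q=m*(p*q)$.
\item[(c)] $A_w*c_d=A_w$, where $d$ is the distinguished involution in the left
cell of $w\in\bI$.
\item[(d)] $(mp)*q=m(p*q)$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $m=A_w$, $p=c_x$ and $q=c_y$, where $w,x,y$ have
$\ab$-value~$n$. All computations take place in $M_n$ and $\cH_n$.

(a) It suffices to take $h=c_s$. Every $A_z$ occurring in $A_wc_x$ satisfies
$z\sim_Lx$, so $zs<z$ if and only if $xs<x$. If $xs<x$, then both sides equal
$(u+u^{-1})(m*p)$, by Lemma~\ref{wgraph}(b). If $xs>x$, then $c_xc_s$ and all
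the relevant $A_zc_s$ have constant coefficients, by Lemma~\ref{wgraph}(c).
The assertion is then the equality of the coefficients of $v^{2n}$ in
$(A_wc_x)c_s=A_w(c_xc_s)$.

(b) Take $h=c_y$ in (a) and compare the coefficients of $v^{2n}$.

(c) The distinguished involution in the left cell of $w^{-1}=w^\diamond$ is
$d^\diamond$. By (\ref{jring})(b), we have $c_{d^\diamond}*(c_w*c_d)=c_w$.
So, for $\ab(z)=n$, the coefficient of $v^{2n}$ in $H_{w,d,z}$ is
$\delta_{w,z}$. Now (\ref{canon})(b) gives $A_w*c_d=\epsilon A_w$ with
$\epsilon=\pm1$. Since $c_d*c_d=c_d$, part (b) shows that
$\epsilon^2=\epsilon$.

(d) By (a) and (c), we have $mr=m*(c_dr)$ for all $r\in\cH_n$. Using (b) and
(\ref{jring})(a), we obtain
\[ (mp)*q=m*\bigl((c_dp)*q\bigr)=m*\bigl(c_d(p*q)\bigr)=m(p*q).\qedhere\]
\end{proof}

We now specialise. For a left closed set $X$, let $\oM(X)\subseteq\oM$ be the
span of $\{A_w\mid w\in\bI\cap X\}$. Lemma~\ref{wgraph}(a) shows that
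$\oM R(X)\subseteq\oM(X)$.

\begin{prop} \label{tensor}
Assume that $W$ has property {\rm (Id)}.
\begin{itemize}
\item[(a)] We have $\oM(X)=\oM R(X)$ for every left closed set $X$.
\item[(b)] For every left cell $\Gamma$, the action of $R$ induces an
isomorphism
\[ \oM\otimes_R[\Gamma]\longrightarrow\oM(\Gamma^{\leq})/\oM(\Gamma^<).\]
\end{itemize}
\end{prop}

\begin{proof}
We adapt the usual argument for a Morita context with a surjective pairing.
Let $\Gamma$ be a left cell with $\ab$-value $n$ and distinguished involution
$d$. By (\ref{afun})(a), we have $\Gamma^<=\Gamma^{\leq}\cap W_{\geq n+1}$. So we
may identify $[\Gamma]$ with the span of $\{c_x\mid x\in\Gamma\}$ in $R_n$, and
this is a direct summand of the left module $R_n$. Likewise, we identify
$\oM(\Gamma^{\leq})/\oM(\Gamma^<)$ with the span $\oM_\Gamma$ of
$\{A_w\mid w\in\bI\cap\Gamma\}$ in $\oM_n$.

Since $R_n^2=R_n$, projection onto $[\Gamma]$ gives a finite sum
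\[ c_d=\sum_jp_jq_j\qquad\text{with $p_j\in R_n$ and $q_j\in[\Gamma]$}.\]
By (\ref{jring}) and Lemma~\ref{commute}(a),\,(c), it follows that
\begin{equation*}
q=\sum_j(q*p_j)q_j\quad(q\in[\Gamma]),\qquad
m=\sum_j(m*p_j)q_j\quad(m\in\oM_\Gamma).\tag{$\dagger$}
\end{equation*}
Let $N=\oM/\oM_{\geq n+1}$, which contains $\oM_n$, and consider the linear maps
\begin{align*}
\mu&\colon N\otimes_R[\Gamma]\rightarrow\oM_\Gamma,& m\otimes q&\mapsto mq,\\
\nu&\colon\oM_\Gamma\rightarrow N\otimes_R[\Gamma],&
m&\mapsto\textstyle\sum_j(m*p_j)\otimes q_j.
\end{align*}
The second identity in ($\dagger$) says that $\mu\nu$ is the identity. The
first one gives $[\Gamma]=R_n[\Gamma]$. As $NR_n\subseteq\oM_n$, the space
$N\otimes_R[\Gamma]$ is therefore spanned by tensors $m\otimes q$ with
$m\in\oM_n$. For these, Lemma~\ref{commute}(d) and ($\dagger$) yield
\[ \nu\mu(m\otimes q)=\sum_jm(q*p_j)\otimes q_j
=m\otimes\sum_j(q*p_j)q_j=m\otimes q.\]
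Hence $\mu$ is bijective.

The surjectivity of $\mu$ means that
$\oM(\Gamma^{\leq})=\oM R(\Gamma^{\leq})+\oM(\Gamma^<)$. Since $\ab$ is bounded,
descending induction on $n$ proves (a) for all sets $\Gamma^{\leq}$, and hence
for their unions. In particular, $\oM_{\geq n+1}=\oM R_{\geq n+1}$. The ideal
$R_{\geq n+1}$ annihilates $[\Gamma]$, so
$\oM\otimes_R[\Gamma]=N\otimes_R[\Gamma]$. This proves (b).
\end{proof}

\section{Twisted involutions and left cells} \label{sec:main}

Our main result is the following.

\begin{thm} \label{maint}
Assume that $W$ has property {\rm (Id)}, and let $C\subseteq\bI$ be a class.
Then $V_C$ has a basis
\[ B_w\in a_w+\sum_{y\in C,\;y<w}\Z\,a_y\qquad(w\in C)\]
for which the following hold.
\begin{itemize}
\item[(a)] For every left closed set $X\subseteq W$, the elements $B_w$ with
$w\in C\cap X$ form a basis of $V_CR(X)$.
\item[(b)] For every left cell $\Gamma$, the natural map
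\[ V_C\otimes_R[\Gamma]\longrightarrow V_CR(\Gamma^{\leq})/V_CR(\Gamma^<)\]
is an isomorphism. Hence the $B_w$ with $w\in C\cap\Gamma$ induce a basis of
$V_C\otimes_R[\Gamma]$.
\end{itemize}
\end{thm}

We draw some consequences before giving the proof in (\ref{prooft}). The first
is immediate from (b) and Proposition~\ref{idem}.

\begin{cor} \label{mainc}
Assume that each irreducible component of $W$ is finite, affine, right-angled,
of rank $3$, or has a complete Coxeter graph; or, more generally, that $W$ has
property {\rm (Id)}. Then, for every $\diamond$, every class $C$ and every left
cell $\Gamma$,
\[ \boxed{\;\dim\bigl(V_C\otimes_{\C[W]}[\Gamma]\bigr)=|C\cap\Gamma|.\;}\]
\end{cor}

For finite $W$, the left hand side is the scalar product of the two (real)
characters, and we recover Kottwitz' conjecture with no appeal to the
classification. The next statement refines the count. Its two sides are finite
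for finite $Y$, even when $C\cap X$ is infinite.

\begin{cor} \label{bruhat}
Assume that $W$ has property {\rm (Id)}. Let $X$ be left closed and let $Y$ be
a lower set for the Bruhat order. Then
\[ \dim\bigl(V_CR(X)\cap\operatorname{span}\{a_y\mid y\in C\cap Y\}\bigr)
=|C\cap X\cap Y|.\]
Moreover, $w\in C$ lies in $X$ if and only if $V_CR(X)$ meets
$a_w+\sum_{y<w}\C a_y$.
\end{cor}

\begin{proof}
The two subspaces are spanned by the $B_w$ with $w\in C\cap X$ and
$w\in C\cap Y$, respectively. For the last assertion, note that an element of
$V_C$ lying in $a_w+\sum_{y<w}\C a_y$ involves $B_w$ with coefficient~$1$.
\end{proof}

\begin{abschnitt} \label{extended}
Let a group $\Omega$ act on $(W,S)$ and put $\tW=\Omega\ltimes W$. The left
cells of $\tW$ are the sets $\tilde{\Gamma}=\Omega\Gamma$, with modules
$[\tilde{\Gamma}]=\Ind_W^{\tW}[\Gamma]$. Let $\CC$ be a conjugacy class of
involutions in $\tW$. Since $\tW$ acts on $\Phi$, the formula in
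Definition~\ref{kodef} defines a right $\tW$-module $V_\CC$ with basis indexed
by $\CC$; one uses ordinary conjugation and the roots negated by
$\sigma\in\CC$. If $W$ has property (Id), then
\[ \dim\bigl(V_\CC\otimes_{\C[\tW]}[\tilde{\Gamma}]\bigr)
=|\CC\cap\tilde{\Gamma}|.\]
Indeed, the $W$-orbits in $\CC$ have the form $\omega C$, where
$\omega\in\Omega$ has square $1$ and $C$ is a class of $\omega$-twisted
involutions. The restriction of $V_\CC$ to $W$ is the direct sum of the
corresponding $V_C$, and $|\omega C\cap\tilde{\Gamma}|=|C\cap\Gamma|$. So the
identity follows from Corollary~\ref{mainc}. For $W$ of type $D_n$ and $\tW$ of
type $B_n$, it is the main theorem of Geck \cite[Theorem~5.3]{Ge}.
\end{abschnitt}

\begin{abschnitt} \label{prooft} {\bf Proof of Theorem~\ref{maint}.}
We identify $V$ with $\oM$ by Proposition~\ref{split}, so that $a_w=b_w$ and
$\oM=\bigoplus_CV_C$. Both $b_w$ and $A_w$ lie in
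\[ m_w+\sum_{y<w}i^{\,\ell(w)-\ell(y)}\,\Z\,m_y.\]
For $A_w$ this is (\ref{canon})(a). For $b_w$ it holds because
$(-1)^{\ell_w(z)}=\det(z)=(-1)^{\ell(w)-\ell(wz)}$. Unitriangular matrices of
this shape form a group, so
\begin{equation*}
A_w\in a_w+\sum_{y<w}i^{\,\ell(w)-\ell(y)}\,\Z\,a_y.\tag{$\ddagger$}
\end{equation*}
For $w\in\bI$, define $B_w$ to be the component of $A_w$ in the summand $V_C$
with $w\in C$. The parity of the length is constant on $C$, so $B_w$ has the
required form.

Let $X$ be left closed. Proposition~\ref{tensor}(a) gives
\[ \oM(X)=\oM R(X)=\bigoplus_CV_CR(X).\]
So $\oM(X)$ contains the components of each of its elements, and therefore
$B_w\in\oM(X)$ for $w\in\bI\cap X$. By ($\ddagger$), the difference $B_w-A_w$
is a combination of elements $A_y$ with $y<w$. As it lies in $\oM(X)$, only
$y\in X$ can occur. Thus $\{B_w\mid w\in\bI\cap X\}$ arises from the basis
$\{A_w\mid w\in\bI\cap X\}$ of $\oM(X)$ by a unitriangular substitution. Since
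lower Bruhat intervals are finite, it is again a basis. Each $B_w$ lies in the
summand indexed by the class of $w$, and (a) follows.

The isomorphism in Proposition~\ref{tensor}(b) is the direct sum, over all
classes $C$, of the maps in (b). So each of them is an isomorphism. The last
assertion follows by applying (a) to $\Gamma^{\leq}$ and $\Gamma^<$. \qed
\end{abschnitt}

We next show that the theorem cannot hold for all Coxeter groups unless they
all have property (Id).

\begin{prop} \label{converse}
Let $W$ be any Coxeter group of finite rank. The conclusion of
Theorem~\ref{maint} holds for $W\times W$, with $\diamond$ exchanging the two
factors, if and only if $W$ has property {\rm (Id)}.
\end{prop}

\begin{proof}
Property (Id) passes to direct products, as noted in the proof of
Proposition~\ref{idem}. For the converse, observe that the twisted involutions
of $W\times W$ form a single class $C=\{(w^{-1},w)\mid w\in W\}$, and that the
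associated sets of roots are empty. So $a_{(w^{-1},w)}\mapsto w$ identifies
$V_C$ with $R=\C[W]$, where $(x,y)$ acts by $r\mapsto x^{-1}ry$.

For the left closed set $X=W_{\geq n}\times W_{\geq n}$, the subspace in
Theorem~\ref{maint}(a) is $R_{\geq n}^2$. Hence, for each $w\in W_{\geq n}$,
this ideal contains an element of $w+\sum_{y<w}\C y$. Such an element lies in
$R_{\geq n}$, so it equals $c_w$ plus a combination of $c_y$ with $y<w$ and
$y\in W_{\geq n}$. Induction on the length gives $c_w\in R_{\geq n}^2$.
\end{proof}

\begin{rem} \label{general}
One inequality survives without any hypothesis. For every Coxeter group of
finite rank, the dimension in Corollary~\ref{bruhat} is at most
$|C\cap X\cap Y|$. To see this, order $\bI$ totally, compatibly with the
length. By ($\ddagger$), which does not depend on (Id), a non-zero vector has
the same largest index in the bases $\{a_w\}$ and $\{A_w\}$. For a vector in
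the space under consideration, this index lies in $C\cap Y$, and also in $X$
because $V_CR(X)\subseteq\oM(X)$.
\end{rem}

\begin{exmp} \label{b2}
Let $W=\langle s,t\rangle$ be of type $B_2$, with $\diamond=1$ and
$C=\{s,tst\}$. Then $b_r=m_r-i\,m_1$ for each reflection $r$, and
\[ A_{tst}=m_{tst}-m_s-m_t+i\,m_1=a_{tst}-a_s-a_t,\qquad B_{tst}=a_{tst}-a_s.\]
So the canonical basis itself is not compatible with the classes, and the
projection in (\ref{prooft}) is needed.

The same example shows that (K) does not extend to arbitrary weight functions.
If $L(t)>L(s)>0$, then $\{s\}$ and $\{tst\}$ are left cells; see
\cite[8.8]{LuH}. They afford linear characters with opposite values at $s$. A
module induced from any linear character of the centraliser of $s$ contains at
most one of them, whereas $C$ meets both cells.
\end{exmp}

\begin{exmp} \label{c2}
Let $W=\langle s_0,s_1,s_2\rangle$ be of type $\tilde{C}_2$, where
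$s_0s_2=s_2s_0$, and let $\diamond=1$. The elements which have a unique reduced
expression, and for which it ends in $s_1$, form an infinite left cell $\Gamma$;
see \cite[\S 3]{Lu83}. Let $C$ be the class of $s_1$, which is also infinite.
Every involution in $\Gamma$ other than $s_1$ is a palindrome with middle letter
$s_0$ or $s_2$. Hence $C\cap\Gamma=\{s_1\}$.

The centraliser of $s_1$ is $\langle s_1\rangle\times D$, where
$D=\langle s_0s_1s_0,s_2s_1s_2\rangle$ is infinite dihedral. So
$V_C\otimes_R[\Gamma]$ is the space of $D$-coinvariants of the $(-1)$-eigenspace
of $s_1$ on $[\Gamma]$. This eigenspace has the basis
$\{c_x\mid x\in\Gamma\cap\Gamma^{-1}\}$, which $D$ permutes simply
transitively. The coinvariants thus have dimension $1$, in agreement with (K).
There are no non-zero $D$-invariants. This is why, for infinite groups, we use
the tensor product and not the space of homomorphisms from Kottwitz' module to
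$[\Gamma]$.
\end{exmp}

\end{document}
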